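\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb C}\newcommand{\BE}{\mathbb E}\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}\newcommand{\BP}{\mathbb P}\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}\newcommand{\BV}{\mathbb V}\newcommand{\BW}{\mathbb W}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\ab}{\mathrm{ab}}\newcommand{\sol}{\mathrm{sol}}
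\DeclareMathOperator{\gon}{gon}\DeclareMathOperator{\sgn}{sgn}
\newcommand{\wt}{\widetilde}\newcommand{\ol}{\overline}

\subjclass[2020]{Primary 14H51, 14H30. Secondary 14D07, 20H05, 58J50.}

\begin{document}
\title{Gonality in congruence towers with non-perfect monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of algebraic varieties over a complex curve, with possibly open or singular fibers, defines a cover of the curve for each level $N$. For prime powers $N$, we determine the gonality of this cover up to a bounded factor. It is the degree of the cover divided by $1$, $N$ or $N^2$, and Hodge theory decides which. The first case is the known one, in which the covers form an expander family. In the other two cases we show that, for large $N$, every function of least degree comes from the maximal abelian subcover, and we deduce exact values of the gonality. The main tool is a spectral analog of the Castelnuovo--Severi inequality which needs no ramification.
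\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
The gonality $\gon(Y)$ of a compact connected Riemann surface $Y$ is the least degree of a nonconstant meromorphic function on $Y$. Its growth in a family of covers governs the algebraic points of low degree on those covers. The model result, due to Zograf \cite{Zog} and Abramovich \cite{Abr}, is that the gonality of a modular curve is comparable to its degree over the $j$-line. It rests on Selberg's spectral gap and on the inequality of Hersch, Yang--Yau and Li--Yau \cite{Her,YY,LY}.

Modular curves are a special case of the following construction. Let $U$ be a smooth connected complex curve and $X$ its smooth compactification. Let $\BV$ be a local system of free $\BZ$-modules of rank $m$ on $U$, with monodromy group $\Gamma\subset\GL_m(\BZ)$. Write $\bG$ for the Zariski closure of $\Gamma$ over $\BQ$, and $G_N$ for the image of $\Gamma$ in $\GL_m(\BZ/N)$. Let
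$$X_N\to X$$
be the corresponding compactified Galois cover, with group $G_N$. \textit{We always assume that $\bG$ is connected.} This is achieved by a finite cover of $U$, which changes $|G_N|$ and $\gon(X_N)$ by bounded factors.

Ellenberg, Hall and Kowalski \cite[Theorem 8]{EHK} proved that $\gon(X_N)\asymp|G_N|$ if the Cayley graphs of the groups $G_N$ form an expander family; see also \cite[Section 3]{Ell}. By a theorem of Salehi Golsefidy \cite{SG}, this happens for prime power levels exactly when $\bG$ is perfect. Cadoret and Tamagawa \cite{CT} proved by algebraic methods that gonality is unbounded in many $\ell$-adic towers, without determining its order of growth.

The group $\bG$ is perfect for the cohomology of a smooth projective family. For families of open or singular varieties it often is not, and the Cayley graphs then have no uniform gap. As far as we know, the order of growth of $\gon(X_N)$ was open in this generality.

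\subsection{}
The answer is read from the additive characters of $\bG$. Restriction to $\Gamma$ gives a subspace
$$H:=\Hom(\bG,\BG_a)\subset H^1(U,\BQ).$$
Set
$$w=\begin{cases}
0&\text{if }H=0,\\
1&\text{if }H\neq0\text{ and }H\cap H^1(X,\BQ)=0,\\
2&\text{if }H\cap H^1(X,\BQ)\neq0.
\end{cases}$$
Let $X_N^\ab=X_N/[G_N,G_N]$ be the maximal abelian subcover.

We call $\BV$ \textit{of Hodge type} if it underlies an admissible graded-polarizable variation of mixed Hodge structure. For any morphism of varieties $p:Z\to U$, the sheaves $R^ip_*\BZ$ modulo torsion are of Hodge type after shrinking $U$ \cite{SZ,Sai}.

\begin{thm}\label{thm:main}
Let $\BV$ be of Hodge type. There are constants $c,C>0$ such that the following hold for every prime power $N$.

(1) We have
$$c\,\frac{|G_N|}{N^w}\leq\gon(X_N)\leq C\,\frac{|G_N|}{N^w}.$$

(2) Every meromorphic function on $X_N$ of degree at most $c\,|G_N|N^{-3w/4}$ is pulled back from $X_N^\ab$. In particular, if $w>0$ and $N$ is large, then
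$$\gon(X_N)=\big|[G_N,G_N]\big|\cdot\gon(X_N^\ab).$$

If $\bG$ is unipotent, both statements hold for all positive integers $N$.
\end{thm}

The constants are uniform, so the theorem covers both the family $N=\ell$ and the towers $N=\ell^n$. The case $w=0$ is the known result recalled above. The other two cases give its converse: for local systems of Hodge type, linear growth of gonality along the prime powers is equivalent to expansion.

There is also an arithmetic consequence. Suppose that $U$ is defined over $\ol\BQ$. Let $d_N$ be the least $d$ such that $X_N$ has infinitely many points of degree at most $d$ over some number field. By Frey's application of Faltings' theorem \cite[Proposition 2]{Fre}, we have $\gon(X_N)/2\leq d_N\leq\gon(X_N)$. Hence $d_N\asymp|G_N|N^{-w}$.

For an arbitrary local system, we reduce the problem to solvable covers. Let $X_N^\sol$ be the maximal solvable Galois subcover of $X_N\to X$.

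\begin{thm}\label{thm:sol}
For any $\BV$ there is $c>0$ such that, for every prime power $N$, each meromorphic function on $X_N$ of degree at most $c\,|G_N|$ is pulled back from $X_N^\sol$.
\end{thm}

Thus the gonality of $X_N$ is comparable to its degree over $X$ if and only if the same holds for $X_N^\sol$. We do not determine the gonality of $X_N^\sol$ when $\BV$ is not of Hodge type, and we do not treat composite levels in general.

\subsection{}\label{1.3}
The classical way to show that a function descends along a cover is the Castelnuovo--Severi inequality. It gives nothing for an unramified cover, and $X_N\to X_N^\ab$ is often unramified. We use spectral gaps instead.

Let $Y$ be a compact connected Riemann surface and $M$ a finite group of automorphisms of $Y$. Let $\mu$ be an $M$-invariant, absolutely continuous probability measure on $Y$. The Dirichlet energy $\cE(\varphi)=\int_Y|d\varphi|^2$ depends only on the conformal structure. Suppose that $\Lambda_0,\Lambda>0$ satisfy
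\begin{align}
\Lambda_0\iint|\varphi(x)-\varphi(y)|^2\,d\mu(x)\,d\mu(y)&\leq\cE(\varphi),\label{gap0}\\
\Lambda\int|\varphi\circ\sigma-\varphi|^2\,d\mu&\leq\cE(\varphi)\label{gapM}
\end{align}
for all Lipschitz $\varphi:Y\to\BC$ and all $\sigma\in M$. So $\Lambda_0$ measures the spectral gap of $Y$, and $\Lambda$ measures the gap of $Y$ relative to $Y/M$.

\begin{thm}\label{thm:descent}
There is an absolute constant $c_0>0$ such that the following hold for every meromorphic function $f$ on $Y$.

(1) If $\deg f\leq c_0\sqrt{\Lambda_0\Lambda}$, then $f$ is invariant under $M$.

(2) If $\deg f\leq c_0\Lambda$, then $f$ is invariant under $[M,M]$.
\end{thm}

Hersch's test functions only show that a function of low degree is nearly invariant. The content of the theorem is exact invariance, with a constant independent of $|M|$. Example \ref{eg:sharp} shows that the geometric mean in (1) and the commutator subgroup in (2) are both needed.

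\subsection{}
Section 2 contains the proof of Theorem \ref{thm:descent}. In Section 3, we estimate $\Lambda_0$ and $\Lambda$ for the curves $X_N$ and deduce Theorems \ref{thm:main} and \ref{thm:sol}. In Section 4, we compute some gonalities exactly.

\section{Descent of functions of low degree}

In this section, we give a criterion for a function to be invariant, and then verify it under each hypothesis of Theorem \ref{thm:descent}. We keep the notation of \S\ref{1.3}. The symbol $\BE$ denotes the average over a finite group. Put $\sgn z=z/|z|$ for $z\in\BC^\times$, and $\sgn0=0$.

\subsection{Test functions}
If $h$ is meromorphic on $Y$ and $\psi$ is Lipschitz on $\BP^1$, conformal invariance gives
\begin{equation}\label{pull}
\cE(\psi\circ h)=\deg h\cdot\cE(\psi).
\end{equation}
The stereographic map
$$\iota:\BP^1\to S^2\subset\BC\times\BR,\qquad
\iota(z)=\left(\frac{2z}{|z|^2+1},\frac{|z|^2-1}{|z|^2+1}\right)$$
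has energy $8\pi$.

\begin{lem}[\cite{Her,YY,LY}]\label{lem:LY}
We have $\Lambda_0\leq4\pi\gon(Y)$.
\end{lem}
\begin{proof}
Let $f$ be nonconstant. The measure $f_*\mu$ has no atoms. By Hersch's balancing lemma, we may compose $f$ with a M\"obius transformation so that $\int\iota\circ f\,d\mu=0$. Summing \eqref{gap0} over the coordinates of $\iota\circ f$ gives $2\Lambda_0\leq8\pi\deg f$.
\end{proof}

\subsection{A criterion for invariance}
A nontrivial finite group has no invariant total order. We need a quantitative form of this fact.

\begin{lem}\label{lem:order}
Let $u:M\to\BR$ and $t:M\times M\to[-1,1]$. Assume that $t(\sigma,\sigma')$ is positive, zero or negative according as $u(\sigma')-u(\sigma)$ is. Put
$$\delta=\BE_{\sigma,\sigma',\tau}\big|t(\sigma,\tau\sigma)-t(\sigma',\tau\sigma')\big|.$$
Then $\BE_{\sigma,\tau}|t(\sigma,\tau\sigma)|\leq5\sqrt\delta$.
\end{lem}
\begin{proof}
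We may assume $\delta\leq1$. Let $T(\tau)=\BE_\sigma t(\sigma,\tau\sigma)$, so that
$$\BE_{\sigma,\tau}|t(\sigma,\tau\sigma)-T(\tau)|\leq\delta.$$
For $0<\eta\leq1$, let $A$ be a set of $\lceil\eta|M|\rceil$ elements at which $u$ is largest. If $\sigma\in A$, the proportion of $\tau$ with $t(\sigma,\tau\sigma)>0$ is less than $\eta$. Some $\sigma\in A$ satisfies $\BE_\tau|t(\sigma,\tau\sigma)-T(\tau)|\leq\delta/\eta$. Hence the positive part of $T$ has average at most $\eta+\delta/\eta$.

The elements at which $u$ is smallest give the same bound for the negative part. So
$$\BE_{\sigma,\tau}|t(\sigma,\tau\sigma)|\leq\delta+2\eta+2\delta/\eta.$$
Let $\eta\to\sqrt\delta$.
\end{proof}

For a meromorphic function $f$ and $\tau\in M$, put
$$h_\tau=f\circ\tau-f.$$
Its degree is at most $2\deg f$.

\begin{prop}\label{prop:crit}
Let $\varepsilon<1/400$. Suppose that for every $\tau\in M$,
\begin{equation}\label{phase}
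\BE_{\sigma\in M}\int\big|\sgn h_\tau(\sigma x)-\sgn h_\tau(x)\big|\,d\mu(x)\leq\varepsilon.
\end{equation}
Then $f$ is invariant under $M$.
\end{prop}
\begin{proof}
Let $x$ be a point whose orbit avoids the poles of $f$ and the zeros of all nonzero $h_\tau$. This excludes finitely many points. Put
$$\delta_x=\BE_{\sigma,\sigma',\tau}\big|\sgn h_\tau(\sigma x)-\sgn h_\tau(\sigma'x)\big|.$$
Since $\mu$ is invariant, \eqref{phase} gives $\int\delta_x\,d\mu\leq\varepsilon$. So we can choose $x$ with $\delta_x\leq\varepsilon$.

Apply Lemma \ref{lem:order} to
$$u(\sigma)=\operatorname{Re}f(\sigma x),\qquad
t(\sigma,\sigma')=\operatorname{Re}\sgn\big(f(\sigma'x)-f(\sigma x)\big),$$
for which $t(\sigma,\tau\sigma)=\operatorname{Re}\sgn h_\tau(\sigma x)$. Apply it also to the imaginary parts. Adding the two bounds, we get
$$\BE_{\sigma,\tau}|\sgn h_\tau(\sigma x)|\leq10\sqrt\varepsilon<1/2.$$
The left side is the proportion of $\tau$ with $h_\tau\neq0$. So the stabilizer of $f$ contains more than half of $M$, and equals $M$.
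\end{proof}

\subsection{Proof of the descent theorem}
We may assume that $f$ is nonconstant. Put $D=2\deg f$, and let $h$ be a nonzero meromorphic function of degree at most $D$. In both parts we bound the variation of $\sgn h$, and then take $h=h_\tau$.

\begin{proof}[Proof of Theorem \ref{thm:descent} (1)]
Multiplying $h$ by a positive constant does not change $\sgn h$. So we may assume that $0$ is a median of $\log|h|$ with respect to $\mu$. Let $s\geq1$.

First, we bound the spread of $\log|h|$. The function
$$\psi_1(z)=\min\big(1,\max(0,s^{-1}\log|z|)\big)$$
has energy $2\pi/s$. Its pullback by $h$ vanishes on a set of measure at least $1/2$, and equals $1$ where $\log|h|\geq s$. By \eqref{gap0} and \eqref{pull}, the latter set has measure at most $2\pi D/(s\Lambda_0)$. The same applies to $1/h$, so
\begin{equation}\label{tail}
\mu\big\{\,\big|\log|h|\big|\geq s\,\big\}\leq\frac{4\pi D}{s\Lambda_0}.
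\end{equation}

Second, we truncate the phase. Let $\beta:\BR\to[0,1]$ be $1$ on $[-s,s]$, be $0$ outside $[-s-1,s+1]$, and be linear in between. Then $\psi_2(z)=\beta(\log|z|)\sgn z$ has energy
$$2\pi\int_\BR(\beta^2+\beta'^2)=2\pi(2s+8/3)\leq10\pi s.$$
The functions $\psi_2\circ h$ and $\sgn h$ agree outside the set in \eqref{tail}, and differ by at most $1$ on it. So by \eqref{gapM}, for every $\sigma\in M$,
$$\int|\sgn(h\circ\sigma)-\sgn h|\,d\mu\leq\frac{8\pi D}{s\Lambda_0}+\left(\frac{10\pi sD}{\Lambda}\right)^{1/2}.$$

Take $s=8000\pi D/\Lambda_0$, which is at least $1$ by Lemma \ref{lem:LY}. The first term is then $10^{-3}$. The second is an absolute multiple of $D/\sqrt{\Lambda_0\Lambda}$, so it is at most $10^{-3}$ if $c_0$ is small. Now apply Proposition \ref{prop:crit}.
\end{proof}

In part (2) there is no bound on the spread of $\log|h|$. We show instead that along most orbits $h$ is close to a multiple of a character of $M$. The last step is a form of the linearity test of Blum, Luby and Rubinfeld \cite{BLR}.

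\begin{proof}[Proof of Theorem \ref{thm:descent} (2)]
Put $\eta=(16\pi D/\Lambda)^{1/2}$. For $\theta\in M$, the function $r_\theta=(h\circ\theta)/h$ has degree at most $2D$. By \eqref{gapM}, \eqref{pull} and the invariance of $\mu$,
\begin{equation}\label{ratio}
\int\big|\iota(r_\theta(\sigma x))-\iota(r_\theta(\sigma'x))\big|\,d\mu(x)\leq\eta
\qquad(\theta,\sigma,\sigma'\in M).
\end{equation}
For almost every $x$ we may put
$$u_x(\sigma)=\log|h(\sigma x)|,\qquad\omega_x(\sigma)=\sgn h(\sigma x),$$
and $t_x(\sigma,\sigma')=\tanh(u_x(\sigma')-u_x(\sigma))$. Then
$$\iota(r_\theta(\sigma x))=\Big(\omega_x(\theta\sigma)\ol{\omega_x(\sigma)}\sqrt{1-t^2},\ t\Big),
\qquad t=t_x(\sigma,\theta\sigma).$$

First, consider the last coordinate. Lemma \ref{lem:order}, \eqref{ratio} and Jensen's inequality give
$$\int\BE_{\sigma,\theta}|t_x(\sigma,\theta\sigma)|\,d\mu(x)\leq5\sqrt\eta.$$

Second, consider the first coordinate. Set
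$$\eta_x=\BE_{\theta,\sigma,\sigma'}\Big|\omega_x(\theta\sigma)\ol{\omega_x(\sigma)}-\omega_x(\theta\sigma')\ol{\omega_x(\sigma')}\Big|.$$
As $1-\sqrt{1-t^2}\leq|t|$, the last two estimates give $\int\eta_x\,d\mu\leq\eta+10\sqrt\eta$.

Finally, fix $x$ and regard $\omega=\omega_x$ as a unit vector in the left regular representation $L^2(M)$. Its matrix coefficient $a(\theta)=\BE_\sigma\,\omega(\theta\sigma)\ol{\omega(\sigma)}$ satisfies
$$\BE_\theta|a(\theta)|^2\geq1-\eta_x,$$
because $\operatorname{Re}(z\ol{z'})\geq1-|z-z'|$ when $|z|=|z'|=1$. For an irreducible representation $\rho$ of $M$, let $p_\rho$ be the squared norm of the $\rho$-isotypic part of $\omega$. Let $p$ be the sum of the $p_\rho$ with $\dim\rho=1$. By Schur orthogonality,
$$\BE_\theta|a(\theta)|^2\leq\sum_\rho\frac{p_\rho^2}{\dim\rho}\leq p+\frac{1-p}2.$$
Hence $1-p\leq2\eta_x$. Now $p$ is the squared norm of the projection of $\omega$ to the $[M,M]$-invariants. Therefore
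$$\BE_{\kappa\in[M,M]}\BE_{\sigma\in M}|\omega(\kappa\sigma)-\omega(\sigma)|^2=2(1-p)\leq4\eta_x.$$
Integrating over $x$ and using Cauchy--Schwarz, we obtain
$$\BE_{\kappa\in[M,M]}\int|\sgn(h\circ\kappa)-\sgn h|\,d\mu\leq2\big(\eta+10\sqrt\eta\big)^{1/2}.$$
Since $\eta^2\leq32\pi c_0$, this is less than $1/400$ if $c_0$ is small. Apply Proposition \ref{prop:crit} to the group $[M,M]$.
\end{proof}

\begin{eg}\label{eg:sharp}
Let $Y=\BP^1$, and let $M$ be a nontrivial finite group of rotations $z\mapsto\zeta z$. For $L\geq1$, let $\mu$ be the uniform measure on the flat cylinder $0\leq\log|z|\leq L$. One can take $\Lambda\asymp L$ and $\Lambda_0\asymp1/L$. The function $z$ has degree $1$ and is not $M$-invariant. So (1) is sharp up to the value of $c_0$, and $[M,M]$ cannot be replaced by $M$ in (2).
\end{eg}

\section{Gonality in congruence towers}

In this section, we first convert estimates in $G_N$ into values of $\Lambda_0$ and $\Lambda$. We then treat the perfect and the unipotent parts of $\bG$ in turn. At the end, we use Hodge theory to construct functions of low degree. Implied constants may depend on $U$, $\BV$ and fixed choices, but never on $N$.

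\subsection{A length function}
We use a version of the comparison of Brooks and Burger between covers and their Cayley graphs (see \cite{Bro} and \cite[Appendix A]{EHK}). It needs a refinement at the punctures.

Fix a closed coordinate disc $B\subset U$ with normalized Lebesgue measure $\nu$. Fix a lift $\wt B$ to the universal cover $\wt U$. Let $\mu$ be the $G_N$-invariant probability measure on $X_N$ lying over $\nu$, and let $p:\wt U\to X_N$ be the natural map.

Give $L^2(G_N)$ the normalized counting measure and the left regular action. For a Lipschitz function $\varphi$ on $X_N$, define
$$\Phi:\wt U\to L^2(G_N),\qquad\Phi(z)(g)=\varphi(g^{-1}p(z)).$$
This map is $\pi_1(U)$-equivariant. Put
$$v=\int_{\wt B}\Phi\,d\nu,\qquad e^2=\int_U\|d\Phi\|^2=\frac{\cE(\varphi)}{|G_N|}.$$
For $g\in G_N$, let $|g|$ be the least number such that $\|gv-v\|\leq|g|\,e$ for all $\varphi$. Then $|g^{-1}|=|g|$ and $|gg'|\leq|g|+|g'|$. We use the same notation for elements of $\pi_1(U)$ and of $\Gamma$.

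\begin{lem}\label{lem:length}
(1) For fixed $\gamma\in\pi_1(U)$ and all $j\geq1$, we have $|\gamma^j|\ll j$.

(2) If $\gamma$ is a fixed loop around a point of $X\setminus U$, then $|\gamma^j|\ll\sqrt j$.

(3) Let $M\subset G_N$ be normal. Suppose that $|g|\leq R$ for all $g\in M$, where $R\geq1$. Then \eqref{gapM} holds on $X_N$ with $\Lambda\gg|G_N|/R^2$. If $M=G_N$, then \eqref{gap0} holds with $\Lambda_0\gg|G_N|/R^2$.
\end{lem}
\begin{proof}
Let $\Omega\subset\wt U$ be a fixed relatively compact connected domain with smooth boundary. It maps to $U$ with bounded multiplicity, so $\int_\Omega\|d\Phi\|^2\ll e^2$. By the Poincar\'e inequality on such domains,
\begin{equation}\label{local}
\int_{\wt B}\|\Phi-v\|^2\,d\nu\ll e^2,
\end{equation}
and the average of $\Phi$ over any fixed disc or square is within $O(e)$ of $v$. Taking the disc $\gamma\wt B$ gives $|\gamma|\ll1$, and (1) follows.

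For (2), we may assume $\gamma\neq1$. A suitable component of the preimage in $\wt U$ of a punctured disc is a half-plane $\operatorname{Im}z>0$, on which $\gamma^{\pm1}$ acts by $z\mapsto z+1$. The energy density of $\Phi$ is invariant under this translation. Its integral over a vertical strip of width $1$ is at most $e^2$.

Let $S=[0,1]+i[1,2]$. For $z\in S$ and $0\leq y\leq j$, join $z$ to $z+j$ through $z+iy$ and $z+iy+j$. By Cauchy--Schwarz, the first segment satisfies
$$\int_S\|\Phi(z+iy)-\Phi(z)\|^2\leq je^2,$$
and the last segment satisfies the same bound. For the middle segment,
$$\int_S\|\Phi(z+iy+j)-\Phi(z+iy)\|^2\leq j^2\int_{S+iy}\|d\Phi\|^2.$$
The average of the right side over $y\in[0,j]$ is at most $je^2$. Hence $\int_S\|\Phi(z+j)-\Phi(z)\|^2\leq9je^2$. So $\gamma^j$ moves the average of $\Phi$ over $S$ by at most $3\sqrt j\,e$. That average is within $O(e)$ of $v$, which proves (2).

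For (3), let $v_0=\BE_{g\in M}\,gv$. Then $\|v-v_0\|\leq Re$, so \eqref{local} gives
$$\int_{\wt B}\|\Phi-v_0\|^2\,d\nu\ll R^2e^2.$$
Let $\varphi_0$ be the function on the support of $\mu$ that equals $v_0(g)$ on $g^{-1}p(\wt B)$. The last inequality says that $\int|\varphi-\varphi_0|^2d\mu\ll R^2e^2$. Since $M$ is normal, $v_0$ is also invariant under right translation by $M$. So $\varphi_0$ is $M$-invariant, and it is constant if $M=G_N$. Both assertions follow from the triangle inequality.
\end{proof}

\subsection{The perfect part}
Let $\bP$ be the last term of the derived series of $\bG$. It is connected, normal and perfect, and $\bQ=\bG/\bP$ is solvable. Let $K_N\subset G_N$ be the image of $\Gamma\cap\bP$. We need the following two approximation theorems.

\begin{thm}\label{thm:approx}
Let $\Delta\subset\GL_m(\BZ)$ be finitely generated, with connected perfect Zariski closure $\bP$.

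(1) (Nori \cite{Nor}.) The closure of $\Delta$ in $\bP(\BZ_\ell)$ has finite index, bounded independently of the prime $\ell$.

(2) (Salehi Golsefidy \cite{SG}.) Fix a finite symmetric generating set of $\Delta$. The Cayley graphs of the images of $\Delta$ in $\GL_m(\BZ/N)$ have a uniform spectral gap as $N$ ranges over all prime powers.
\end{thm}

Part (1) is \cite[Theorem 5.4]{Nor} when $\bP$ is simply connected. In general, a subgroup of finite index in $\Delta$ lifts to the integral points of the simply connected cover $\wt\bP$. The image of $\wt\bP(\BZ_\ell)$ is open for every $\ell$. For almost all $\ell$, its index in $\bP(\BZ_\ell)$ is at most the degree of the isogeny, by Lang's theorem and Hensel's lemma.

\begin{prop}\label{prop:perfect}
For prime powers $N=\ell^n$, the following hold.

(1) The index of $K_N$ in the image of $\bP(\BZ_\ell)$ modulo $N$ is bounded.

(2) We have $|g|\ll1$ for all $g\in K_N$.
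\end{prop}
\begin{proof}
The terms of the derived series of $\Gamma$ are Zariski dense in those of $\bG$. So $\Gamma\cap\bP$ is dense in $\bP$. It need not be finitely generated, so we first replace it by a finitely generated subgroup.

Choose a finitely generated subgroup of $\Gamma\cap\bP$ whose closure has maximal dimension, and let $\bP_0$ be the identity component of that closure. Adding finitely many generators does not change $\bP_0$. So $\bP_0$ is normal in $\bP$, and the image of $\Gamma\cap\bP$ in $\bP/\bP_0$ is locally finite. A locally finite linear group over $\BQ$ is finite. Hence $\bP_0=\bP$.

The group $\Gamma/(\Gamma\cap\bP)$ is solvable and linear over $\BZ$. By Mal'cev's theorem it is polycyclic, so it is finitely presented. Thus $\Gamma\cap\bP$ is the normal closure in $\Gamma$ of a finite set. We can therefore choose a finitely generated $\Delta_0\subset\Gamma\cap\bP$ which is dense in $\bP$ and has normal closure $\Gamma\cap\bP$. Theorem \ref{thm:approx} (1) bounds the index of its closure in $\bP(\BZ_\ell)$ by an integer $b$. This proves (1).

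Fix a finite symmetric generating set of $\Gamma$. Let $\Delta_{i+1}$ be generated by $\Delta_i$ and its conjugates under these generators. The images of the $\Delta_i$ form an increasing chain of subgroups of index at most $b$ in $K_N$. If two consecutive images are equal, they are normal in $G_N$, hence equal to $K_N$. So $\Delta_b$ maps onto $K_N$ for every prime power $N$.

Each of the finitely many generators of $\Delta_b$ moves $v$ by $O(e)$, by Lemma \ref{lem:length} (1). The restriction of $L^2(G_N)$ to $K_N$ is a multiple of the regular representation. By Theorem \ref{thm:approx} (2), $v$ is therefore within $O(e)$ of a $K_N$-invariant vector. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
By Proposition \ref{prop:perfect} (2) and Lemma \ref{lem:length} (3), inequality \eqref{gapM} holds for $M=K_N$ with $\Lambda\gg|G_N|$. By Theorem \ref{thm:descent} (2), a function of degree at most $c|G_N|$ is invariant under $[K_N,K_N]$. The quotient $G_N/[K_N,K_N]$ is solvable.
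\end{proof}

\subsection{The unipotent part}\label{unip}
In this subsection, assume that the radical of $\bG$ is unipotent. A Levi subgroup is then semisimple and lies in $\bP$. So $\bQ$ is a quotient of the unipotent radical, and $H=\Hom(\bQ,\BG_a)$.

Let $N$ be a prime power. If $\bG$ is unipotent, let $N$ be any positive integer; then $\bP$ and $K_N$ are trivial, and Proposition \ref{prop:perfect} is not needed.

\begin{lem}\label{lem:exp}
The exponent of $G_N/K_N$ is $O(N)$.
\end{lem}
\begin{proof}
Let $q:\bG\to\bQ$ be the projection. Choose a $\BQ$-linear section $s$ from $\operatorname{Lie}\bQ$ to the Lie algebra of the unipotent radical. Put $\xi(\gamma)=s(\log q(\gamma))$. This is a nilpotent matrix whose entries are regular functions on $\bG$. So its denominators are bounded for $\gamma\in\Gamma$.

Hence there is a positive integer $a$ such that, for all $\gamma\in\Gamma$ and all $N$, the matrix $\exp(-aN\xi(\gamma))$ is integral and congruent to $1$ modulo $N$. The product $\gamma^{aN}\exp(-aN\xi(\gamma))$ has trivial image in $\bQ$. So $\gamma^{aN}$ is congruent modulo $N$ to an element of $\bP(\BZ)$. By Proposition \ref{prop:perfect} (1), a fixed power of this element reduces into $K_N$.
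\end{proof}

\begin{prop}\label{prop:gaps}
For $Y=X_N$ and $M=[G_N,G_N]$, the inequalities \eqref{gap0} and \eqref{gapM} hold with
$$\Lambda_0\gg|G_N|N^{-w},\qquad\Lambda\gg|G_N|N^{-w/2}.$$
\end{prop}
\begin{proof}
By Lemma \ref{lem:length} (3), it is enough to prove that
\begin{equation}\label{goal}
|g|\ll N^{w/2}\ \text{ on }G_N,\qquad|g|\ll N^{w/4}\ \text{ on }[G_N,G_N].
\end{equation}
By Proposition \ref{prop:perfect} (2), we may change $g$ by an element of $K_N$. If $w=0$, then $\bQ$ is trivial and we are done.

Let $w>0$. Choose $\gamma_1,\dots,\gamma_r\in\pi_1(U)$ whose images span $\bQ^\ab(\BQ)=H^\vee$. If $w=1$, we take them to be loops around the punctures. This is possible because a class that vanishes on all such loops lies in $H^1(X,\BQ)$. In both cases Lemma \ref{lem:length} gives
\begin{equation}\label{power}
|\gamma_k^j|\ll j^{w/2}\qquad(j\geq1).
\end{equation}

Let $Q$ be the image of $\Gamma$ in $\bQ(\BQ)$, and let $Q_0\subset Q$ be generated by the $\gamma_k$. Both are finitely generated and Zariski dense in the unipotent group $\bQ$. So $Q_0$ has finite index in $Q$, and $[Q_0,Q_0]$ has finite index in $[Q,Q]$. Fixed coset representatives have bounded length. It therefore suffices to treat the image of $Q_0$ in $G_N/K_N$ and its commutator subgroup.

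Let $C^1\supset C^2\supset\cdots$ be the lower central series of this image. It has bounded length. Let $E\ll N$ be the exponent of $G_N/K_N$, and put $t=\lceil\sqrt E\rceil$.

The group $C^i/C^{i+1}$ is generated by the iterated commutators $[\gamma_{k_1},\dots,\gamma_{k_i}]$, and these are multilinear modulo $C^{i+1}$. Let $i\geq2$. Write an exponent $0\leq a<E$ as $a=bt+b'$ with $0\leq b,b'\leq t$. Then, modulo $C^{i+1}$,
$$[\gamma_{k_1},\dots,\gamma_{k_i}]^a\equiv
[\gamma_{k_1}^b,\gamma_{k_2}^t,\gamma_{k_3},\dots,\gamma_{k_i}]\cdot[\gamma_{k_1}^{b'},\gamma_{k_2},\dots,\gamma_{k_i}].$$
By descending induction on $i$, every element of $C^2$ is a product of boundedly many $\gamma_k^{\pm j}$ with $0\leq j\leq t$. Every element of $C^1$ is such a product times $\gamma_1^{a_1}\cdots\gamma_r^{a_r}$ with $0\leq a_k<E$. Now \eqref{goal} follows from \eqref{power}.
\end{proof}

\subsection{Hodge theory and functions of low degree}
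We use the following facts about admissible graded-polarizable variations of mixed Hodge structure on $U$ \cite{SZ,Sai}. With rational coefficients, they form an abelian category stable under tensor products and duals. The monodromy invariants of such a variation form a constant subvariation. The cohomology groups carry mixed Hodge structures, which are the usual ones for constant coefficients and are compatible with long exact sequences.

\begin{prop}\label{prop:Hodge}
Let $\BV$ be of Hodge type. Then the radical of $\bG$ is unipotent, and $H$ is a mixed Hodge substructure of $H^1(U,\BQ)$.
\end{prop}
\begin{proof}
The first assertion is due to Deligne and Andr\'e \cite[4.2.9]{Del}, \cite[Section 5]{And}: the image of $\bG$ acting on the weight-graded pieces is semisimple, and the kernel is unipotent.

In particular, $\bG$ has no nontrivial multiplicative character. By Chevalley's theorem it is the stabilizer of a vector in a representation of $\GL_m$. So it is observable, which means that each of its finite-dimensional representations embeds in a representation of $\GL_m$ \cite{BHM}.

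Let $\chi$ run through a basis of $H$. By the above, there is a finite direct sum $W$ of tensor products of the standard representation and its dual which contains all the representations $\left(\begin{smallmatrix}1&\chi\\0&1\end{smallmatrix}\right)$ of $\bG$. Let $\BW$ be the corresponding variation. Put $W_1=W^\bG$ and $W_2/W_1=(W/W_1)^\bG$. The connecting map
$$W_2/W_1=H^0(U,\BW/W_1)\longrightarrow H^1(U,\BQ)\otimes W_1$$
is a morphism of mixed Hodge structures. So is the induced map
$$(W_2/W_1)\otimes W_1^\vee\longrightarrow H^1(U,\BQ).$$
Its image is spanned by the homomorphisms $\gamma\mapsto\lambda(\gamma y-y)$ with $y\in W_2$ and $\lambda\in W_1^\vee$. These are additive characters of $\bG$, and they include each $\chi$. So the image is $H$.
\end{proof}

\begin{prop}\label{prop:upper}
If $H$ is a mixed Hodge substructure of $H^1(U,\BQ)$, then $\gon(X_N)\ll|G_N|N^{-w}$ for all $N\geq1$.
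\end{prop}
\begin{proof}
For $w=0$, pull back a fixed function on $X$.

Let $w>0$, and put $H_\BZ=H\cap H^1(U,\BZ)$. As $\bG$ is connected, it lies in $\SL_m$. So each element of $H$ is a polynomial in the matrix entries. Let $a$ be a common denominator of such polynomials for a basis of $H_\BZ$, and put
$$N'=N/\gcd(N,a)\geq N/a.$$
If $\gamma\in\Gamma$ is congruent to $1$ modulo $N$, then $a\chi(\gamma)\in N\BZ$ for all $\chi\in H_\BZ$. Thus every class in $H_\BZ$ becomes divisible by $N'$ on the preimage of $U$ in $X_N$.

Suppose $w=1$. Then $H$ meets the weight $1$ part $H^1(X,\BQ)$ trivially, so it is pure of type $(1,1)$. For $0\neq\chi\in H_\BZ$, the class $2\pi i\chi$ is represented by a logarithmic $1$-form with periods in $2\pi i\BZ$. This form is $d\log u$ for a nonconstant unit $u$ on $U$. By the divisibility above, $u^{1/N'}$ is a meromorphic function on $X_N$. Its degree is $|G_N|\deg u/N'$.

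Suppose $w=2$. Then $H\cap H^1(X,\BQ)$ is a nonzero Hodge substructure of $H^1(X,\BQ)$. So it equals $\alpha^*H^1(A,\BQ)$ for a nonconstant map $\alpha:X\to A$ to an abelian variety. By the divisibility above, the composite $X_N\to A$ factors as $[N']\circ\alpha_N$. The lift $\alpha_N$ exists over $U$, and extends to $X_N$ because $[N']$ is finite. For a fixed symmetric very ample line bundle $L$ on $A$, we have $[N']^*L\simeq L^{\otimes N'^2}$. Hence
$$\gon(X_N)\leq\deg\alpha_N^*L=\frac{|G_N|\deg\alpha^*L}{N'^2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:Hodge}, both \S\ref{unip} and Proposition \ref{prop:upper} apply. The latter is the upper bound in (1). The lower bound follows from Lemma \ref{lem:LY} and Proposition \ref{prop:gaps}.

Proposition \ref{prop:gaps} also gives $\sqrt{\Lambda_0\Lambda}\gg|G_N|N^{-3w/4}$ for $M=[G_N,G_N]$. So the first assertion of (2) follows from Theorem \ref{thm:descent} (1). If $w>0$ and $N$ is large, then $CN^{-w}\leq cN^{-3w/4}$. Every function of least degree on $X_N$ then descends to $X_N^\ab$, and the formula for $\gon(X_N)$ follows.
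\end{proof}

\begin{rmk}\label{rmk:hyp}
(1) The Hodge type hypothesis is used only through Proposition \ref{prop:Hodge}. For instance, Theorem \ref{thm:main} holds for every unipotent local system with $H=H^1(U,\BQ)$.

(2) The lower bound in Theorem \ref{thm:main} (1) and the first assertion of (2) need only that the radical of $\bG$ is unipotent.
\end{rmk}

\section{Examples}

In this section, let $U=\BP^1\setminus\{0,1,\infty\}$, with coordinate $t$. Since $H^1(X,\BQ)=0$, we have $w=1$ whenever $H\neq0$.

\subsection{Nilpotent covers of Fermat curves}
The Fermat curve $x^N+y^N=z^N$ is the cover of $X$ with group $H_1(U,\BZ/N)$. For $N\geq2$ its gonality is $N-1$, by Max Noether's theorem on smooth plane curves.

\begin{eg}
Send the loops around $0$ and $1$ to the two standard generators of the integral Heisenberg group in $\GL_3(\BZ)$. This is the monodromy of the dilogarithm. The group $G_N$ has order $N^3$, its commutator subgroup has order $N$, and $X_N^\ab$ is the Fermat curve. By Theorem \ref{thm:main} and Remark \ref{rmk:hyp} (1), the Heisenberg curve $X_N$ satisfies
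$$\gon(X_N)=N(N-1)$$
for all large integers $N$. For odd $N$ the map $X_N\to X_N^\ab$ is unramified, so Castelnuovo--Severi gives no information. The formula does fail for small $N$: the curve $X_3$ has genus $1$.
\end{eg}

\begin{eg}
Let $I\subset\BZ[\pi_1(U)]$ be the augmentation ideal. Fix $s\geq1$ and take $\BV=\BZ[\pi_1(U)]/I^{s+1}$. If $N$ is prime to $s!$, the binomial theorem shows that $G_N$ has exponent $N$. So $X_N^\ab$ is again the Fermat curve, and
$$\gon(X_N)=\frac{N-1}{N^2}\,|G_N|$$
for all large $N$ prime to $s!$.
\end{eg}

\subsection{Torsion points and radicals}

\begin{eg}
Let $E$ be the Legendre family $y^2=x(x-1)(x-t)$. Let $\BV$ be the direct sum of its first cohomology and the rank $2$ local system of $\log t$. Then $\bG=\SL_2\times\BG_a$. For a prime $\ell\geq5$ we have $G_\ell=\SL_2(\BF_\ell)\times\BZ/\ell$, and the function field of $X_\ell$ is $\BC(t^{1/\ell},E[\ell])$. The curve $X_\ell^\ab$ is the line with coordinate $t^{1/\ell}$. So for all large $\ell$,
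$$\gon(X_\ell)=\ell^3-\ell,$$
and the functions of this degree are exactly the M\"obius transforms of $t^{1/\ell}$.
\end{eg}

\end{document}
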